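\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dk}{\,d\bm k}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{A Solvable Model for the $\lambda$-Transition with Josephson Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a three-dimensional Bose gas whose energy is a quadratic, Galilean invariant function of the occupation numbers. In contrast to the almost ideal Bose gas model of liquid helium, these numbers are derived from the partition sum. The exchange interaction has one adjustable exponent.

We prove the following:
\begin{enumerate}
\item The specific heat has a two-sided cusp. Its exponent $\alpha$ takes every value in $(-1,0)$, including the value $-0.0127$ measured in helium.
\item The superfluid density vanishes with the exponent $(2-\alpha)/3$. Near the transition it is dominated by noncondensed atoms.
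\item The anomalous dimension is positive. At the measured $\alpha$ the model gives $\eta\approx0.070$ and the order parameter exponent $\beta\approx0.359$.
\item The superflow transports no entropy.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Ever since London's work \cite{lo}, the ideal Bose gas (IBG) has served as the simplest picture of the $\lambda$-transition. Its critical behaviour, however, is wrong. In helium the specific heat has the exponent $\alpha=-0.0127(3)$ \cite{li} and the superfluid density has the exponent $\zeta=0.6705(6)$ \cite{go}. These values satisfy Josephson's relation $\zeta=(2-\alpha)/3$ \cite{jo}. The IBG has $\alpha=-1$ and $\zeta=1$.

Fliessbach \cite{f1,f2} proposed to close this gap by an almost ideal Bose gas model (AIBG). It adds an attractive energy which is quadratic in the occupation numbers, and it lets noncondensed atoms move with the condensate. The outcome is a logarithmic specific heat, $\zeta=2/3$, and a nonzero superfluid entropy. The occupation numbers are assumed to have the IBG form, so that $\beta=1/2$, and the comoving density is fitted to the data.

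Other approaches leave a related problem open. Simulations and the conformal bootstrap give very accurate exponents \cite{ha,ch}, but they do not solve a many-body Hamiltonian. For local interactions, recent rigorous work concerns the existence of the condensate \cite{oa}, not its critical behaviour. The ideal and the mean-field gas are solvable, and they have the exponents of the spherical model \cite{gb,ja}. Long-range hopping changes the exponents \cite{jy,sl}, but it makes the phase stiffness infinite. We know of no solved three-dimensional Bose gas which combines $\eta>0$ with a finite superfluid density obeying Josephson's relation. This paper provides one.

In units with $\hbar=k_{\rm B}=1$ and atomic mass $1/2$, the Hamiltonian is
\begin{equation}\label{H}
H=\sum_{\bm k}k^2n_{\bm k}+\frac1{2V}\sum_{\bm k,\bm k'}U(\bm k-\bm k')\,n_{\bm k}n_{\bm k'},\qquad U(\bm k)=g\,k^a ,
\end{equation}
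with $g>0$, $0.8\le a<1$ and fixed density $\rho=N/V$. The interaction is the exchange term of an attractive pair potential $\propto-r^{-3-a}$. A contribution depending only on $V$ and $N$ may be added without affecting our results. We define
\begin{equation}\label{def}
\eta=\frac{1-a}2,\qquad\sigma=2-\eta=\frac{3+a}2,\qquad G(p)=\Gamma(2+p)\sin\frac{\pi p}2,
\end{equation}
\begin{equation}\label{Lam}
\Lambda(p)=\frac{\pi\,\Gamma(4-\eta)}{2\,\Gamma(\eta)\,G(p)\,G(a-p)}\qquad(0<p<a).
\end{equation}
The value $\Lambda(a/2)$ increases with $\eta$. It tends to $0$ for $\eta\to0$, and it equals $0.999$ at $\eta=0.07$ and $1.64$ at $\eta=0.1$. Hence $\Lambda(a/2)<1$ precisely for $a>a_*\approx0.86$, which we assume from now on. The equation $\Lambda(p)=1$ then has two roots $p_-<a/2<p_+$ (Sec.~\ref{s3.2}). We set
\begin{equation}\label{nu}
\nu=\frac1{\sigma-p_+},\qquad\alpha=2-3\nu .
\end{equation}
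As $a$ goes from $a_*$ to $1$, $\nu$ takes all values in $(2/3,1)$.

Our result is the following. For each $a\in(a_*,1)$ there is a $g_0>0$ such that, whenever $gT_\lambda^{1-\eta}\le g_0$, there is a density $\rho$ with the properties listed below. Here $t=T/T_\lambda-1\to0$. We write $f\lesssim h$ for $f\le Ch$ with $C$ independent of $t$ and $k$, and $f\asymp h$ if both $f\lesssim h$ and $h\lesssim f$.
\begin{enumerate}
\item The condensate density $\rho_0$ is positive exactly for $T<T_\lambda$. At $T_\lambda$ the occupation numbers behave as $n(k)\sim{\rm const}\cdot k^{-2+\eta}$ for $k\to0$. Moreover
\begin{equation}\label{r1}
\rho_0\asymp|t|^{\nu(1+\eta)}\quad(t<0),\qquad n(0)\asymp t^{-\nu(2-\eta)}\quad(t>0).
\end{equation}
\item Let $S$ be the entropy per volume and $\bar C(t)=[S(T)-S(T_\lambda)]/t$ the mean specific heat between $T_\lambda$ and $T$. There is a finite $C_\lambda$ such that, on both sides of the transition,
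\begin{equation}\label{r2}
C_\lambda-\bar C(t)\asymp|t|^{-\alpha}.
\end{equation}
\item For $t<0$ the superfluid density obeys
\begin{equation}\label{r3}
\rho_{\rm s}\asymp|t|^\nu,\qquad\rho_{\rm s}/\rho_0\asymp|t|^{-\nu\eta}\to\infty .
\end{equation}
\item The entropy current of a small superflow is exactly zero.
\end{enumerate}

Several ingredients have a history. Hamiltonians diagonal in the $n_{\bm k}$ were treated by a variational principle in Ref.~\cite{be}, for positive definite kernels; our kernel has the opposite sign and is singular. Self-consistent power laws for the Bose fluid go back to Patashinskii and Pokrovskii \cite{pp}, and they occur in the screening approximation \cite{br}. Nonlocal quartic couplings have been studied by approximate renormalization group methods \cite{gk,tr}. The merging of two roots, as at $a_*$, is known from nonlinear elliptic equations \cite{jl} and from field theory \cite{ka}.

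Section~\ref{s2} reduces the partition sum to an integral equation. Sections~\ref{s3} and \ref{s4} solve this equation at and near $T_\lambda$. The specific heat, the superfluid density and the entropy current follow in Secs.~\ref{s5}--\ref{s7}.

\section{The exchange model}\label{s2}

We write $d\bm k$ for $d^3k/(2\pi)^3$ and $\langle f,h\rangle=\int fh\dk$. Further, $b(X)=1/(e^X-1)$ and $s(n)=(1+n)\ln(1+n)-n\ln n$. Rescaling $k$ by $\sqrt{T_\lambda}$ replaces $g$ by $gT_\lambda^{1-\eta}$. We may therefore put $T_\lambda=1$ and take $g$ small.

\subsection{Free energy}\label{s2.1}

Let $m$ be a measure of total mass $\rho$ in momentum space, and let $n$ be the density of its absolutely continuous part. The free energy per volume of the infinite system is the minimum of
\begin{equation}\label{F}
\FF[m]=\int k^2dm+\frac12\iint U(\bm k-\bm k')\,dm\,dm'-T\int s(n)\dk .
\end{equation}

To see this, divide the cube $[-L,L]^3$ into small cells. If cell $j$ contains $\Omega_j$ modes and $N_j$ atoms, the number of states is $\exp[\sum_j\Omega_js(N_j/\Omega_j)+O(\ln V)]$. Their energy per volume equals that of the piecewise constant density, up to an error which vanishes with the cell size.

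For large $L$ and small cells, moving the tail of any $m$ to $\bm k=0$ and averaging over the cells raises $\FF$ by an arbitrarily small amount. Keeping a single set $\{N_j\}$ in the partition sum thus gives the upper bound.

For the lower bound, note that there are only polynomially many sets $\{N_j\}$. We drop the interaction of the atoms outside the cube, which is nonnegative. Half of their kinetic energy bounds the sum over their states by $e^{V\epsilon_L}$, with $\epsilon_L\to0$ for $L\to\infty$. The other half is at least $L^2/2$ per atom. It exceeds the cost $g\rho(\sqrt3L)^a$ of putting that atom at $\bm k=0$. This gives the lower bound.

Now replace $n$ by its radially decreasing rearrangement, and move the singular part of $m$ to $\bm k=0$. The entropy is unchanged. By Riesz's rearrangement inequality \cite{ll} the interaction does not increase, because $U$ increases with $k$. The kinetic energy decreases strictly unless nothing was changed. Hence every minimizer has the form
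\[
m=\rho_0\,\delta_{\bm 0}+n(k)\dk .
\]
A minimizer exists. Indeed, a minimizing sequence of radially decreasing densities obeys $n\lesssim k^{-3}$ and has bounded kinetic energy. A subsequence converges almost everywhere, the entropy converges, and the energy is lower semicontinuous. Mass lost at the origin is added to $\rho_0$.

We call the minimizers equilibrium states. Their entropy is $S=\int s(n)\dk$. All estimates below hold for every equilibrium state.

\subsection{Self-consistency}\label{s2.2}

For $k'\le k$, the angular average of $|\bm k-\bm k'|^a$ is
\begin{equation}\label{Phi}
\Phi(k,k')=k^a+\sum_{j\ge1}c_j\,k^{a-2j}k'^{\,2j},\qquad c_j=\frac{(a+1)a\cdots(a-2j+2)}{(2j+1)!}>0 ,
\end{equation}
and $\Phi$ is symmetric. Put $P(k,k')=\Phi(k,k')-k'^{\,a}$ and $K(\bm k,\bm k')=U(\bm k)+U(\bm k')-U(\bm k-\bm k')$. The series (\ref{Phi}) and the subadditivity of $k^a$ give
\begin{equation}\label{signs}
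0\le P\le k^a,\qquad\partial_kP\ge0,\qquad\partial_k\partial_{k'}P\le0,\qquad0\le K\le2g\min(k,k')^a .
\end{equation}
We regard $K$ as an integral operator. The self-energy, measured from $k=0$, is
\begin{equation}\label{Sig}
\Sigma_m(k)=g\int P(k,k')\,dm'=\rho\,U-Kn .
\end{equation}

The entropy is concave, so a minimizer of $\FF$ also minimizes the functional in which the energy is linearized around it. Therefore
\begin{equation}\label{SC}
n=b(X),\qquad X=r+\Psi,\qquad\Psi=\frac{k^2+\Sigma_m}T,\qquad r\ge0,\qquad r\rho_0=0 .
\end{equation}
Any $m$ of mass $\rho$ that obeys (\ref{SC}) will be called a solution. The functions $\Sigma_m$ are equicontinuous, $n\le b(k^2/T)$, and $r$ is bounded. Thus every sequence of solutions with converging $T$ has a subsequence which converges to a solution.

\subsection{Comparison of solutions}\label{s2.3}

Let $M(k)$ be the mass of $m$ in the closed ball of radius $k$. We write $m\succeq\tilde m$ if $M\ge\tilde M$ everywhere. This order is familiar from aggregation equations \cite{jg}.

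If $m\succeq\tilde m$, a partial integration and $\partial_k\partial_{k'}P\le0$ show that $\Sigma_m-\Sigma_{\tilde m}$ is nondecreasing in $k$. For $T\le\tilde T$ the same holds for $\Psi-\tilde\Psi$. Insert $\Psi$ and $\tilde\Psi$ in (\ref{SC}), and fix $r$ and $\rho_0$ in each case by the total mass. The difference of the two new measures is nonnegative on an inner ball and nonpositive outside it. The new measures are therefore ordered in the same way as the old ones.

Iterating (\ref{SC}) from $\Sigma=0$ thus gives an increasing sequence, and iterating from $m=\rho\,\delta_{\bm 0}$ gives a decreasing one. At $T=1$ they converge to solutions $m^-$ and $m^+$. Induction over the iterates shows that every solution $m$ obeys
\begin{equation}\label{order}
m\succeq m^-\quad(T\le1),\qquad m\preceq m^+\quad(T\ge1).
\end{equation}

\section{The transition point}\label{s3}

\subsection{Critical distribution}\label{s3.1}

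We use the standard Fourier integrals
\[
k^p=\frac{G(p)}{2\pi^2}\int\frac{1-\cos\bm k\!\cdot\!\bm x}{x^{3+p}}\,d^3x\quad(0<p<2),\qquad\int k^p\cos\bm k\!\cdot\!\bm x\dk=-\frac{G(p)}{2\pi^2x^{3+p}}\quad(-3<p<0).
\]
The second formula extends to $-5<p<-3$ if the cosine is replaced by $\cos-1$. Also $G(p)G(-3-p)=\pi/2$. If $\hat n$ is the Fourier transform of a radial $n$, then
\begin{equation}\label{real}
g\int Pn\dk'=\frac{gG(a)}{2\pi^2}\int\hat n(x)\,\frac{1-\cos\bm k\!\cdot\!\bm x}{x^{3+a}}\,d^3x .
\end{equation}
The same expression with $\hat n(0)-\hat n(x)$ in place of $\hat n(x)$ gives $Kn$. It follows that $n=1/(Ak^\sigma)$ has the self-energy $Ak^\sigma$, provided that $A$ is defined by
\begin{equation}\label{B}
B\equiv\frac g{2\pi^2A^2}=\frac{\Gamma(4-\eta)}{\Gamma(\eta)\,G(a)}\le4\eta .
\end{equation}
The inequality uses $\Gamma(4-\eta)\le6$, $\Gamma(1+\eta)\ge0.95$ and $G(a)\ge1.59$. We take $g$ so small that $A\le1/4$.

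We now construct a solution of the full equation
\begin{equation}\label{crit}
X_*=k^2+g\int P\,b(X_*)\dk'.
\end{equation}
Write $X_*=Ak^\sigma(1+\delta)$ and $y=1-Ak^\sigma b(X_*)$. Applying $k\partial_k-2$ to (\ref{crit}) gives
\begin{equation}\label{flow}
k\,\delta'=\eta\,(\delta+\bar y),\qquad\bar y(k)=\int_0^\infty q(z)\,y(kz)\,dz,\qquad q(z)=\frac B\eta\,z^\eta Q(z).
\end{equation}
Here $Q(z)$ is $2P-k\partial_kP$ at $(k,k')=(1,z)$, and the choice (\ref{B}) means $\int q\,dz=1$.

The kernel $q$ is almost positive. Let $\epsilon=a(1-a)(2-a)/6\le0.032$. For $z\le1$, Eq.~(\ref{Phi}) and $z^a\le1-a(1-z)$ give
\[
Q(z)\ge2-a-2z^a+(4-a)c_1z^2\ge a(1-z)^2-\epsilon z^2 .
\]
For $z\ge1$ one has $Q(z)=-\sum_{j\ge2}(2j-2)c_jz^{a-2j}$, so that $0\ge Q(z)\ge Q(1)z^{a-4}\ge-\epsilon z^{a-4}$. The positive part $q_+$ therefore lives on $z<1$, and
\begin{equation}\label{qb}
\int q_-\max(1,z)\,dz\le4\epsilon\Big(\frac13+1\Big)<\frac14,\qquad\int q_+\,dz<\frac54 .
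\end{equation}

Put $k_1=(4A)^{1/\eta}\le1$. Consider the positive functions $\delta$ with
\begin{equation}\label{cone}
\frac\eta2\le\frac{d\ln\delta}{d\ln k}\le1\quad(k>0),\qquad\frac12\le\frac{A\,\delta}{k^\eta}\le2\quad(k\ge k_1).
\end{equation}
Their logarithms form a convex set, which is compact for locally uniform convergence. From $1-X/2\le Xb(X)\le1$ we get $0\le y\le\min(1,\delta+Ak^\sigma/2)$. Since $\delta\ge2k$ below $k_1$ and $\delta\ge2$ above, $y\le2\delta$ everywhere. By (\ref{qb}) and (\ref{cone}), $-1/2\le\bar y/\delta\le5/2$ and $|\bar y|\le5/4$.

Now map $\delta$ to
\[
\frac{k^\eta}A\exp\Big(-\eta\int_k^\infty\frac{\bar y}\delta\,\frac{dk'}{k'}\Big).
\]
The logarithmic derivative of the image lies in $[\eta/2,7\eta/2]$. For $k\ge k_1$ the exponent is at most $5/8<\ln2$ in modulus. The set (\ref{cone}) is thus mapped into itself, and the map is continuous by dominated convergence. Schauder's theorem gives a fixed point, which solves (\ref{flow}). The two sides of (\ref{crit}) can then differ only by a multiple of $k^2$. This multiple is zero, because $X_*/k^2\to1$ at infinity.

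We define $n_*=b(X_*)$ and choose $\rho=\int n_*\dk$. This is a solution $m_*$ at $T=1$ with $r=\rho_0=0$. Its properties are
\begin{equation}\label{prop}
X_*\ge\max(k^2,Ak^\sigma),\qquad X_*'\ge\sigma Ak^{\sigma-1},\qquad\delta\lesssim k^{\eta/2}\quad(k\le1).
\end{equation}
In particular $n_*\sim A^{-1}k^{-2+\eta}$ for $k\to0$.

\subsection{Linear response}\label{s3.2}

Let $D_*=|b'(X_*)|$ and $D_0=(Ak^\sigma)^{-2}$, regarded as multiplication operators. By (\ref{prop}),
\begin{equation}\label{D}
D_*\lesssim k^{-2\sigma}e^{-k^2/2},\qquad0\le D_0-D_*\lesssim k^\theta D_0\quad(0\le\theta\le\eta/2).
\end{equation}
The operator $KD_0$ commutes with dilations, since $a-2\sigma+3=0$. The Fourier integrals above give
\begin{equation}\label{eig}
KD_0\,k^p=\Lambda(p)\,k^p\qquad(0<p<a),
\end{equation}
with $\Lambda$ as in (\ref{Lam}). As the Mellin transform of a positive kernel, $\Lambda$ is strictly convex. It is symmetric about $a/2$ and diverges at both ends. This proves the existence of the two roots $p_\pm$.

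Define $\GG=\sum_{j\ge0}(KD_*)^j$ and $h(x)=\min(x^{p_-},x^{p_+})$. We need three properties of $\GG$.

\begin{enumerate}
\item If $KD_*|f|\lesssim k^{a/2}$, then $f=\GG(f-KD_*f)$. This applies whenever $|f|\lesssim k^a+k^2$.

Indeed, $(KD_*)^jf\to0$ because $\Lambda(a/2)<1$. For $|f|\lesssim k^a+k^2$, Eqs.~(\ref{signs}) and (\ref{D}) give $KD_*|f|\lesssim\min(k^p,1)$ for every $0<p<a$.

\item If $p'<p_-$ and $p>p_+$, then uniformly in $\kappa>0$
\begin{equation}\label{G1}
0\le f\le\min\{(k/\kappa)^p,(k/\kappa)^{p'}\}\quad\Longrightarrow\quad\GG f\lesssim h(k/\kappa).
\end{equation}
Since $h$ is the minimum of two different solutions of $f=KD_0f$, the function $h-KD_0h$ is positive and continuous. It is thus bounded below on $[1,2]$. By $D_*\le D_0$ and dilation invariance, $\GG$ maps the indicator of $[2^j\kappa,2^{j+1}\kappa]$ to a function $\lesssim h(2^{-j}k/\kappa)$. Now use $h(2^{-j}x)\le h(x)\max(2^{-jp_-},2^{-jp_+})$ and sum over $j$.

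\item We have
\begin{equation}\label{G2}
k^2\lesssim f\lesssim k^a+k^2\quad\Longrightarrow\quad k^{p_+}\lesssim\GG f\lesssim k^{p_+}+k^2 .
\end{equation}
The upper bound follows from $\GG f=f+\GG KD_*f$ and (\ref{G1}) with $\kappa=1$, $p'=0$.

For the lower bound, property 1 gives $k^{p_+}=\GG f_0$ with $f_0=K(D_0-D_*)k^{p_+}$. By (\ref{D}) and (\ref{eig}), $0\le f_0\le k^{p_+}$, and $f_0\lesssim k^p$ for some $p>p_+$. By (\ref{G1}), the part of $f_0$ with $k<k_0$ contributes at most $Ck_0^{p-p_+}k^{p_+}$ to $\GG f_0$. For small $k_0$ this is less than $k^{p_+}/2$. The remaining part of $f_0$ is $\lesssim k^2$, so $\GG k^2\gtrsim k^{p_+}$.
\end{enumerate}

\section{Neighbourhood of the transition}\label{s4}

Consider a solution at $T=1+t$ with $|t|\le0.02$. Put $u=\Psi-X_*$, and define the remainders $R$ and $Y$ by
\begin{equation}\label{RY}
n-n_*=-D_*(u+r)+R=-D_*u-Y,\qquad Y=rD_*-R .
\end{equation}
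Since $b$ is convex, $R\ge0$. Subtracting (\ref{SC}) for $m$ and $m_*$ gives
\begin{equation}\label{u}
u+t\Psi=\Sigma_m-\Sigma_*=-K(n-n_*).
\end{equation}
Thus $u-KD_*u=KY-t\Psi$. Since $k^2\lesssim\Psi\lesssim k^a+k^2$, property 1 yields the basic equation
\begin{equation}\label{master}
u=\GG KY-t\,\GG\Psi .
\end{equation}
The main task is to determine the sign of $Y$. Error terms will be measured by $e(k)=k^{-\sigma}e^{-k^2/4}$.

\subsection{Solutions without condensate}\label{s4.1}

Suppose that $t\ge0$, $m\preceq m_*$ and $r>0$. Then $\Sigma_m\le\Sigma_*$, so $u\le0$ and $X\le X_*+r$. Define the momentum $\kappa$ by $r=A\kappa^\sigma$.

The depleted mass $\rho_1=\int(n_*-n)_+\dk$ is at most $\int r\,[X_*(X_*+r)]^{-1}\dk$, because $|b'(X)|\le X^{-2}$. The two lower bounds for $X_*$ in (\ref{prop}) give
\begin{equation}\label{rho1}
\rho_1\le\frac{\sqrt r}{4\pi},\qquad g\rho_1\le B\,\frac{\pi/\sigma}{\sin[\pi(3-\sigma)/\sigma]}\,\frac r{\kappa^a}\le0.7\,\frac r{\kappa^a}.
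\end{equation}
Here we used $B\le0.4$ and the bound $1.71$ for the middle factor. Also $\rho_1\le\rho\le\int b(k^2)\dk<1$.

Write $\Delta=X_*-X=\Delta_1+t\Psi$ with $\Delta_1=\Sigma_*-\Sigma_m-r$. From $0\le P\le k^a$,
\begin{equation}\label{A1}
\Delta_1+r\le g\rho_1k^a\le0.7\,r\,(k/\kappa)^a .
\end{equation}
A second bound follows from (\ref{u}), $K\le2gk'^{\,a}$ and $X\ge k^2/2$:
\begin{equation}\label{A2}
\Delta_1\le2g\int k^a\,|b'(k^2/2)|\,(g\rho_1k^a+tX_*)\dk\le C_0\,(g^2\rho_1+gt).
\end{equation}
The integral converges because $2a>1$. The constant $C_0$ is independent of $g\le1$.

For the Bose function one has the identity
\[
R/D_*=1-e^{-\Delta}-\Delta+4(1+n)\sinh^2(\Delta/2).
\]
It implies
\begin{equation}\label{Rb}
R\le1.1\,D_*\Delta^2\,(1+1/X)\qquad(|\Delta|\le1).
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item $\Delta\le0$. Here $|\Delta|\le r$, so $Y\ge n_*-n\ge0$. If moreover $k\ge\kappa$ and $r\le0.1$, then $X_*\ge r$ and $\Delta^2/X\le r/2$. Equation (\ref{Rb}) gives $R\le0.66\,rD_*$.

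\item $0<\Delta\le1$. Where $\Delta_1>0$, Eq.~(\ref{A1}) forces $k>\kappa$. Since $2a\le\sigma$,
\[
(\Delta_1+r)^2\le0.49\,rAk^\sigma\le0.49\,r\,[(1+t)X+\Delta_1].
\]
Hence $\Delta_1^2\le rX/2$. For $X\le0.1$ this gives $\Delta_1^2(1+1/X)\le0.55\,r$. For $X>0.1$ we use (\ref{A2}) and $\rho_1\le\sqrt r/4\pi$ instead. If $g$ is small, they give $\Delta_1^2(1+1/X)\le0.55\,r+Ct^2X_*$.

Finally $\Delta^2\le\frac32(\Delta_1)_+^2+3t^2\Psi^2$ and $\Psi\le\min(X,X_*)$. Equation (\ref{Rb}) therefore yields $R\le0.91\,rD_*+Ct^2e$.

\item $\Delta>1$. For small $g$, Eq.~(\ref{A2}) gives $\Delta_1\le1/2$, so that $tX_*>1/2$. Then $R\le n\le4t^2X_*^2\,b(k^2/2)\lesssim t^2e$.
\end{enumerate}
Altogether,
\begin{equation}\label{Ylow}
Y\ge-Ct^2e\quad\text{for all }k,\qquad Y\ge0.09\,rD_*-Ct^2e\quad\text{for }k\ge\kappa\text{ if }r\le0.1 .
\end{equation}
Also $Y>0$ near $k=0$, where $\Delta<0$. In the other direction, (\ref{RY}), (\ref{u}) and (\ref{A1}) give
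\begin{equation}\label{Yup}
Y\le\min\{rD_*,\;n_*+D_*X_*\},\qquad|u|\le tX_*+0.7\,r\,(k/\kappa)^a .
\end{equation}

\subsection{Uniqueness at the transition point}\label{s4.2}

Let $t=0$. The solution $m^+$ obeys $m^+\succeq m_*$, so $u\ge0$. It has $r=0$, since $r>0$ would give $M\lesssim k^3$, whereas $M_*\asymp k^{3-\sigma}$ at small $k$. Then $Y=-R\le0$, and (\ref{master}) gives $u\le0$. Hence $m^+=m_*$.

The solution $m^-$ obeys $m^-\preceq m_*$, so $u\le0$. If $r>0$, then $Y\ge0$ and $Y\not\equiv0$ by Sec.~\ref{s4.1}. Equation (\ref{master}) would give $u>0$, a contradiction. Thus $r=0$ and $n\ge n_*$. Equality of the masses gives $m^-=m_*$.

So $m_*$ is the only solution at $T=1$, and it is the equilibrium state. The order relations (\ref{order}) and Eq.~(\ref{u}) now determine the two phases:
\begin{enumerate}
\item For $T>1$ we have $m\preceq m_*$, hence $\rho_0=0$ and $u<0$. Moreover $r>0$, since otherwise $n>n_*$.
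\item For $T<1$ we have $m\succeq m_*$, hence $r=0$, and $u$ is positive and increasing. Then $n<n_*$ and $\rho_0>0$.
\end{enumerate}
By the compactness noted in Sec.~\ref{s2.2}, $r$ and $\rho_0$ tend to zero for $t\to0$. The transition is continuous.

\subsection{Solutions with condensate}\label{s4.3}

For $t<0$ we define $\kappa$ by $\rho_0=\kappa^{3-\sigma}=\kappa^{\sigma-a}$. Since $n\le n_*$, we have $\Sigma_m-\Sigma_*\le\rho_0U$. Equation (\ref{u}) gives
\begin{equation}\label{uc}
u\lesssim\kappa^{\sigma-a}k^a+|t|X_* .
\end{equation}
Here $Y=-R$. We bound $R$ by $D_*u$ for $k<\kappa$, and by $b''(X_*)u^2/2$ for $k>\kappa$.

For a lower bound we use $X\ge\rho_0U$. It gives $u\ge X_*$ for $k\le c\kappa$, where $c$ is a small constant. There $R\ge b(2X_*)-b(X_*)+D_*X_*\gtrsim1/X_*$.

\subsection{The momentum scale}\label{s4.4}

The results of Secs.~\ref{s4.1} and \ref{s4.3} have the same form on both sides of the transition. Let $\iota={\rm sgn}\,t$. Let $\chi_\kappa$ be the indicator of the shell $[\kappa,2\kappa]$ for $t>0$, and of $[c\kappa/2,c\kappa]$ for $t<0$. For small $|t|$,
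\begin{align}
|u|&\lesssim\kappa^{\sigma-a}k^a+|t|X_*,\label{b1}\\
|Y|&\lesssim\kappa^{-\sigma}\min\{(\kappa/k)^3,(\kappa/k)^{2\sigma}\}\,e^{-k^2/4}+t^2e,\label{b2}\\
\iota Y&\ge c'\kappa^{-\sigma}\chi_\kappa-Ct^2e\qquad(c'>0).\label{b3}
\end{align}
Equation (\ref{master}) becomes
\begin{equation}\label{bal}
|t|\,\GG\Psi=|u|+\GG K(\iota Y).
\end{equation}

We evaluate this at $k=\kappa$. By (\ref{G2}) the left side is $\asymp|t|\kappa^{p_+}$. By (\ref{signs}), $K$ maps the first term of (\ref{b2}) to a function $\lesssim\kappa^\sigma\min\{(k/\kappa)^p,(k/\kappa)^{p'}\}$, for any $0<p'<p<a$. Also $Ke\lesssim\min(k^a,1)$. Equations (\ref{G1}) and (\ref{b1}) therefore bound the right side from above by $C(\kappa^\sigma+t^2\kappa^{p_+})$.

By (\ref{b3}) and $\GG K\chi_\kappa\ge K\chi_\kappa$, the right side is at least $c''\kappa^\sigma-Ct^2\kappa^{p_+}$ with $c''>0$. The $t^2$ terms are negligible compared with the left side. We conclude that
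\begin{equation}\label{kap}
|t|\asymp\kappa^{\sigma-p_+},\qquad\text{that is,}\qquad\kappa\asymp|t|^\nu .
\end{equation}
With $\rho_0=\kappa^{1+\eta}$ and $n(0)=b(A\kappa^\sigma)$, this proves (\ref{r1}).

\section{Singularity of the specific heat}\label{s5}

Since $p_+<a$, Eq.~(\ref{kap}) implies $|t|\lesssim\kappa^{\sigma-a}$. Thus $|u|\lesssim\kappa^{\sigma-a}(k^a+k^2)$.

The function $s$ is concave and $s'(n)=X$. Hence $S(T)-S(1)$ differs from $\langle X_*,n-n_*\rangle$ by at most $\int|X-X_*|\,|n-n_*|\dk$. For $k<\kappa$ the integrand is $\lesssim\kappa^\sigma k^{-\sigma}$, which contributes $O(\kappa^3)$. For $k>\kappa$ we use $|X-X_*|\le r+|u|$, (\ref{RY}) and (\ref{b2}); the contribution is $O(\kappa^{2(\sigma-a)})$. Therefore
\begin{equation}\label{S1}
S(T)-S(1)=\langle X_*,n-n_*\rangle+O(\kappa^{2(\sigma-a)}).
\end{equation}

Put $\varphi=\GG X_*$, so that $\varphi=X_*+KD_*\varphi$. By (\ref{G2}), $k^{p_+}\lesssim\varphi\lesssim k^{p_+}+k^2$. We insert (\ref{RY}) and (\ref{master}), and use the symmetry of $D_*\GG$:
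\[
\langle X_*,n-n_*\rangle=t\,\langle D_*\varphi,\Psi\rangle-\langle\varphi,Y\rangle .
\]
All integrals converge absolutely. Replacing $\Psi$ by $X_*$ costs $|t|\langle D_*\varphi,|u|\rangle\lesssim\kappa^{2(\sigma-a)}$. With the finite constant $C_\lambda=\langle D_*\varphi,X_*\rangle$ we obtain
\begin{equation}\label{S2}
S(T)-S(1)=C_\lambda\,t-\langle\varphi,Y\rangle+O(\kappa^{2(\sigma-a)}).
\end{equation}

The bounds (\ref{b2}) and (\ref{b3}) give
\[
\iota\,\langle\varphi,Y\rangle\asymp\kappa^{3-\sigma+p_+}\asymp\kappa^3/|t| .
\]
In the upper bound the integral is dominated by $k\asymp\kappa$, because $0<p_+<a$. This term exceeds $t^2$ and the error in (\ref{S2}), since $2(\sigma-a)=2(3-\sigma)$ and $p_+<3-\sigma$. Division by $t$ yields
\begin{equation}\label{cusp}
C_\lambda-\bar C(t)\asymp\kappa^3/t^2\asymp|t|^{3\nu-2},
\end{equation}
which is (\ref{r2}). The hyperscaling relation $\alpha=2-3\nu$ is thus a result of the calculation.

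\section{Superfluid density}\label{s6}

\subsection{Model expression}\label{s6.1}

Fix a small $t<0$ with $T>\Lambda(a/2)$. Let $E=TX$ and $D=n(1+n)/T\le D_*/T$. A superflow is a state whose condensate has momentum $\bm q$ relative to the walls. We measure $\bm k$ from $\bm q$. The interaction is Galilean invariant, so $\FF$ changes only by $\rho q^2+2\bm q\cdot\int\bm k\,n\dk$. The stationary states obey
\begin{equation}\label{Eq}
n_{\bm q}=b(E_{\bm q}/T),\qquad E_{\bm q}=k^2+2\bm q\cdot\bm k+\rho U-Kn_{\bm q}.
\end{equation}

We solve this in the norm $\sup|E_{\bm q}-E|/E$. At fixed $t$ we have $E\asymp k^a+k^2$, so the term $\bm q\cdot\bm k$ has finite norm, and the equation is smooth near $E_{\bm q}=E$. The linearized operator $1-KD$ is inverted by its Neumann series. Indeed, $KDk^{a/2}\le T^{-1}\Lambda(a/2)k^{a/2}$, and both $KDE$ and $KDk^{a/2}$ are $\lesssim\min(k^a,1)$.

The implicit function theorem gives a smooth branch of solutions for small $\bm q$. The same inequality for $k^{a/2}$ shows, by Schur's test, that the Hessian $\mathcal H=D^{-1}-K$ is positive. The branch is thus locally stable at fixed $\bm q$.

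As usual, $\rho_{\rm s}$ is defined by the free energy $\FF(0)+\rho_{\rm s}q^2+O(q^4)$ along this branch. The momentum density is then $\rho_{\rm s}\bm q+O(q^3)$. For $\bm q$ in the $z$ direction, second-order perturbation theory gives
\begin{equation}\label{rs0}
\rho_{\rm s}=\min_\psi\Big[\rho+2\langle k_z,\psi\rangle+\tfrac12\langle\psi,\mathcal H\psi\rangle\Big].
\end{equation}
The minimizer is odd in $k_z$. On odd functions $K$ acts in the half space $k_z>0$ with the kernel
\[
W(\bm k,\bm k')=U(\bm k-\bar{\bm k}')-U(\bm k-\bm k')\ge0,
\]
where $\bar{\bm k}'$ is the mirror image of $\bm k'$.

Let $v=-\partial_zn=D\,\partial_zE$, which is positive for $k_z>0$. Differentiating (\ref{SC}) gives
\[
\mathcal Hv=2k_z+\rho_0\,\partial_zU .
\]
Partial integration gives $\langle k_z,v\rangle=\rho-\rho_0$. We substitute $\psi=-(1-w)v$ in (\ref{rs0}), with $w$ even in $k_z$, and symmetrize the double integral. This is the ground state representation known from Hardy inequalities \cite{fl}. The result is $\rho_{\rm s}=\rho_0+\rho_{\rm c}$ with
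\begin{equation}\label{rc}
\rho_{\rm c}=\min_w\bigg[\int k_zv\,w^2\dk+\frac{\rho_0}2\int v\,\partial_zU\,(1-w)^2\dk+\frac12\iint_{k_z,k_z'>0}W\,vv'\,(w-w')^2\dk\dk'\bigg].
\end{equation}
We note three features of this formula.
\begin{enumerate}
\item The function $w(\bm k)$ tells how far the atoms of momentum $\bm k$ follow the condensate. They move with it for $w=1$ and rest with the walls for $w=0$. The minimizer obeys $0\le w\le1$.
\item At the minimum, $\rho_{\rm c}=\int k_zv\,w\dk$. This takes the place of the comoving density of Ref.~\cite{f1}, which is defined by a sharp momentum cutoff fitted to the data.
\item All three terms are nonnegative. They are the power dissipated in a resistor network, in which the condensate has potential $1$ and the walls have potential $0$.
\end{enumerate}

\subsection{Critical exponent}\label{s6.2}

For an upper bound take $w=0$. A partial integration and $n\lesssim\min\{1/(\rho_0k^a),k^{-\sigma}\}$ give
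\[
\rho_{\rm c}\le\frac{ga(a+1)}6\,\rho_0\int n\,k^{a-2}\dk\lesssim\kappa+\rho_0\kappa^{-\eta}\lesssim\kappa .
\]

For a lower bound let $k_j=2^j\kappa$ for $0\le j\le J$, where $1/4<k_J\le1/2$. Let $w_j$ be the mean of $w$ over the region $k_j\le k<2k_j$, $k_z>k/2$.

In these regions $X\asymp k^\sigma$ by (\ref{uc}). Also $X'\ge X_*'\ge\sigma Ak^{\sigma-1}$, because $u$ is increasing. Hence $v\gtrsim k^{-\sigma-1}$. Between neighbouring regions $W\gtrsim k_j^a$, since $|\bm k-\bar{\bm k}'|^2-|\bm k-\bm k'|^2=4k_zk_z'$. We use $a-2\sigma+4=1$ and Jensen's inequality in (\ref{rc}):
\[
\rho_{\rm c}\gtrsim\kappa\,(1-w_0)^2+\sum_{j<J}k_j\,(w_j-w_{j+1})^2+w_J^2 .
\]
The quantities which are squared here add up to $1$. The Cauchy--Schwarz inequality gives
\[
1\lesssim\rho_{\rm c}\Big(\kappa^{-1}+\sum_jk_j^{-1}+1\Big)\lesssim\rho_{\rm c}/\kappa .
\]
Thus $\rho_{\rm c}\asymp\kappa$, while $\rho_0=\kappa^{1+\eta}$. Together with (\ref{kap}) this proves (\ref{r3}), and with it Josephson's relation $\zeta=\nu=(2-\alpha)/3$.

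\subsection{Comparison with helium}\label{s6.3}

We fix the exponent $a$ by the measured $\alpha=-0.0127$. This requires $p_+-a/2=3/2-1/\nu\approx0.0095$. Because $\Lambda$ is stationary at $a/2$, the corresponding $a$ agrees with $a_*$ to three decimals. The remaining exponents follow from (\ref{r1}) and (\ref{r3}), where $\rho_0\asymp|t|^{2\beta}$ and $n(0)\asymp t^{-\gamma}$. They are listed in Table~\ref{t1}.

\begin{table}[h]
\caption{\label{t1}Critical exponents. Values marked with an asterisk are adjusted to the experiment. The XY row follows from $\nu$ and $\eta$ of Ref.~\cite{ha} by the scaling relations.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$\alpha$&$\zeta$&$\beta$&$\gamma$&$\eta$\\\hline
IBG&$-1$&$1$&$1/2$&$2$&$0$\\
AIBG \cite{f1}&$0$&$2/3^*$&$1/2$&$2$&$0$\\
Present model&$-0.0127^*$&$0.6709$&$0.359$&$1.295$&$0.070$\\
XY universality class&$-0.0151$&$0.6717$&$0.349$&$1.318$&$0.038$\\
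Helium \cite{li,go}&$-0.0127(3)$&$0.6705(6)$&&&
\end{tabular}
\end{ruledtabular}
\end{table}

The value of $\zeta$ agrees with the measurement, as it must once Josephson's relation holds. The values of $\beta$ and $\gamma$ involve no further adjustment. They lie within about $3\%$ of the accepted ones. The anomalous dimension has the right sign, but it is too large by almost a factor of two.

\section{Superfluid entropy}\label{s7}

In the AIBG the comoving atoms carry their entropy along, which leads to a superfluid entropy $S_{\rm s}\neq0$ \cite{f1}. The present model also has comoving atoms, so the question can be examined for a self-consistent state.

In the state (\ref{Eq}), the mode $\bm k$ moves relative to the walls with the velocity $\nabla E_{\bm q}$. The entropy current is therefore given by the usual quasi-particle expression
\begin{equation}\label{js}
\bm j_S=\int s(n_{\bm q})\,\nabla E_{\bm q}\dk=-T\int\nabla\,\Theta(E_{\bm q}/T)\dk,\qquad\Theta(X)=\int_X^\infty s\big(b(X')\big)\,dX' .
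\end{equation}
The function $\Theta(E_{\bm q}/T)$ is bounded and decays rapidly. Its gradient is integrable, because $|\nabla E_{\bm q}|\lesssim k^{a-1}+k$ and $s(n_{\bm q})$ grows only logarithmically at $\bm k=0$. Hence $\bm j_S=0$ for every $\bm q$ on the branch.

With the normal component at rest, the two-fluid entropy current is $S_{\rm s}\bm v_{\rm s}$. We conclude that $S_{\rm s}=0$, in agreement with Landau's assumption \cite{la}. The noncondensed atoms supply almost all of the momentum of the superflow, but their group velocities adjust so that no entropy moves.

\section{Concluding remarks}\label{s8}

We have shown that a Bose gas with a quadratic, occupation-dependent energy can have a continuous transition with $\eta>0$, a specific heat exponent arbitrarily close to zero, and a superfluid density obeying Josephson's relation. This confirms a central idea of the AIBG: noncondensed atoms can dominate $\rho_{\rm s}$. The assumed occupation numbers and the fitted cutoff are not needed, and the value $\beta=1/2$ is replaced by a realistic one. The nonzero superfluid entropy does not survive.

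The model has clear limits. Its interaction is long-ranged and diagonal in momentum space. It has no phonons and does not belong to the XY class, so the accurate exponents of helium remain those of Refs.~\cite{ha,ch}. We have proved two-sided bounds for the mean specific heat and the other observables, but we have not determined amplitude ratios. The end point $a=a_*$, at which (\ref{nu}) gives exactly $\alpha=0$ and $\nu=2/3$, is not covered by the proof.

\end{document}
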